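# Large eddy simulation of two-dimensional turbulence with an exact inverse energy flux

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper concerns large eddy simulation (LES) of two-dimensional (2D) turbulence whose energy source is not resolved. The stabilized negative viscosity (SNV) scheme of Sukoriansky et al. (1996) delivers the prescribed input ε when the spectrum is Kolmogorov's, and the evidence that it sustains a cascade is numerical. Here a scheme is constructed for which the cascade can be proved. Its eddy viscosity is flow dependent near the cutoff and zero throughout an inertial range of arbitrary width. Its drag acts only on the gravest modes, which it holds at a fixed, arbitrary fraction of the total energy. The scheme is deterministic, runs for all time, and has subgrid input ε at every instant. For almost every initial condition the mean enstrophy is bounded, and the mean energy flux carried by the resolved nonlinear term through every inertial wave number is exactly ε. The third-order law of the inverse cascade follows, with an error bound independent of the cutoff. No hypothesis on the spectrum, ergodicity or anomalous dissipation is needed. The −5/3 spectrum itself is not proved.

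## 1. Introduction

Two-dimensional flows conserve enstrophy as well as energy, and this drives energy toward large scales. In many oceanic and atmospheric problems the energy enters at scales that a computation cannot resolve. The subgrid scale (SGS) model must then supply it, and the resolved dynamics must carry it upscale to the drag.

Sukoriansky et al. (1996), hereafter S96, built such a model from the two-parametric viscosity of Kraichnan (1976). They combined a biharmonic viscosity with a negative Laplacian viscosity inversely proportional to the resolved enstrophy. With a large scale drag, their simulations gave a Kolmogorov spectrum and a nearly constant flux. That flux included the direct action of the negative viscosity on the inertial modes.

Later work showed that the cascade is sensitive to the drag (Sukoriansky et al., 1999), made the negative viscosity return the dissipated energy (Jansen and Held, 2014; Thuburn et al., 2014), and derived closure coefficients from an assumed spectrum (Guan and Hassanzadeh, 2025). SNV has also been applied to ocean jets (Galperin et al., 2026). These studies do not prove that the energy reaches the drag. Indeed, constant-coefficient backscatter admits solutions in which it accumulates without bound (Prugger et al., 2022).

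The closest rigorous results concern random forcing. Bedrossian et al. (2020) derived the 2D flux laws from a hypothesis of weak anomalous dissipation. Bedrossian and Liss (2024) gave criteria that exclude accumulation in undamped modes, and verified them for the truncated 2D equations with four undamped real modes. Bedrossian et al. (2024) allowed many undamped modes, but for generic nonlinearities. Sznitman and Widmayer (2026) obtained a condensation bound in the inviscid limit of a randomly stirred model. The author knows of no earlier proof of a prescribed flux, across an arbitrarily wide undamped range, for almost every trajectory of a deterministic model with the truncated 2D Euler nonlinearity. Such a proof is given here.

Section 2 identifies the obstacle in the SNV scheme. Section 3 describes the new scheme and states the result, which is proved in section 4. Section 5 derives the third-order law, and section 6 discusses the scope of the result.

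## 2. Basic problems of the SNV representation

Consider the box $[0,2\pi]^2$ and the vorticity modes $\zeta_k=\overline{\zeta_{-k}}$, with $k\in\mathbb Z^2$ and $0<|k|\le k_c$. An LES on the β-plane has the form

$$
\dot\zeta_k=B_k+\frac{i\beta k_1}{|k|^2}\zeta_k-\nu(k|k_c)|k|^2\zeta_k, \tag{1}
$$

$$
B_k=\frac12\sum_{p+q=k}(p\times q)\left(\frac1{|q|^2}-\frac1{|p|^2}\right)\zeta_p\zeta_q , \tag{2}
$$

where $p$ and $q$ are resolved. The isotropic problem is the case $\beta=0$. Define

$$
E_k=\frac{|\zeta_k|^2}{2|k|^2},\qquad \Omega_k=|k|^2E_k,\qquad T_k=\frac{\mathrm{Re}(B_k\overline{\zeta_k})}{|k|^2},
$$

and let $E=\sum E_k$ and $\Omega=\sum\Omega_k$. The nonlinear term conserves both:

$$
\sum_k T_k=\sum_k|k|^2T_k=0. \tag{3}
$$

The *resolved* fluxes of energy and enstrophy are

$$
\Pi(K)=\sum_{|k|\le K}T_k,\qquad \Pi_\Omega(K)=\sum_{|k|\le K}|k|^2T_k .
$$

They are positive for upscale transfer and contain no direct SGS contribution.

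The simplest SNV scheme, Case 6 of S96, is

$$
\nu(k|k_c)=-\frac{A}{\Omega}+A_4|k|^2,\qquad A=\frac{25}{18}\varepsilon,\quad A_4=\text{const}>0. \tag{4}
$$

If the spectrum is supported on a single circle or on a line through the origin, then $B=0$, and multiplying modes by a viscosity preserves that support. Thus any field on one shell outside the drag range, with $\Omega=A/(A_4|k|^2)$, gives a solution with zero flux and zero net input. Without drag these states attract everything.

**Proposition.** *Under (1) and (4), every nonzero solution approaches the set of single-shell states, and $T_k\to0$ for all $k$.*

*Proof.* Put $\mu=A/(A_4\Omega)$ and $H=A_4\Omega^2/(2A)-E$. The growth rate of mode $k$ is $A_4|k|^2(\mu-|k|^2)$, so (3) gives

$$
\dot H=\frac{\dot\Omega}{\mu}-\dot E=-\frac{2A_4}{\mu}\sum_k|k|^2(|k|^2-\mu)^2E_k\le0 .
$$

Since $E\le\Omega$, this bounds $\Omega$ from above. Also, $\Omega$ increases whenever $\mu>k_c^2$, so it stays away from zero. By LaSalle's principle the limit set lies in $\{\dot H=0\}$, where only the shell $|k|^2=\mu$ is excited. ∎

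For constant $\mu$, this combination of the two budgets is familiar (see Tran and Shepherd, 2002).

A constant flux therefore does not follow from the design of (4). The energy may settle into flows on which the nonlinear term vanishes, and the next section removes that possibility.

## 3. A two-parametric viscosity confined to the ends of the spectrum

Choose $k_f>1$ so that the source band $F$ below is nonempty, and let $D$ be the dissipation band:

$$
F=\{k_f\le|k|\le k_c/3\},\qquad D=\{k_c/2<|k|\le k_c\}.
$$

Fix any viscosities $\nu_k=\nu_{-k}>0$ on $D$, for instance $A_4|k|^2$. Put

$$
\varepsilon_D=\sum_{k\in D}\nu_k|\zeta_k|^2,\qquad P=\varepsilon+\varepsilon_D,\qquad \Omega_F=\sum_{k\in F}\Omega_k .
$$

For $|k|>1$ the scheme is (1) with

$$
\nu(k|k_c)=
\begin{cases}
-P/(2\Omega_F), & k\in F,\\
\nu_k, & k\in D,\\
0, & \text{otherwise.}
\end{cases} \tag{5}
$$

The band $F$ receives power $P$ and the band $D$ loses $\varepsilon_D$. The net SGS input is therefore ε for every flow. Formula (5) combines the inverse-enstrophy feedback of S96, constant-power forcing (Ghosal et al., 1995), the energy return of Jansen and Held (2014), and a viscosity restricted to high modes (Tadmor, 1989).

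The drag acts only on the gravest modes $e=(1,0),(0,1)$ and their conjugates. Fix any $\theta\in(0,1)$ and require

$$
\dot\zeta_e=B_e+i\beta e_1\zeta_e-\gamma_e\zeta_e,\qquad |\zeta_e|^2=\tfrac12\theta E . \tag{6}
$$

The real coefficient $\gamma_e$ is determined by the constraint:

$$
\gamma_e=\frac1{\theta E}\left[2\,\mathrm{Re}(B_e\overline{\zeta_e})-\frac{\theta\,(\varepsilon-\Pi(1))}{2(1-\theta)}\right].
$$

This is a thermostat of the kind used by She and Jackson (1993) and Gallavotti (1996). It keeps the fraction θ of the energy in the gravest shell. One may take θ arbitrarily small, or equal to the Kolmogorov fraction $4/\sum_{0<|k|\le k_c}|k|^{-8/3}$. Neither (5) nor (6) acts in the inertial range $1<|k|<k_f$, and $k_f$ may be arbitrarily large.

A state consists of the modes with $|k|>1$, written $\xi\in\mathbb R^d$, and the two phases $\varphi_e=\arg\zeta_e$. The moduli $|\zeta_e|$ are functions of ξ through (6). The state space is $X=\{(\xi,\varphi):\Omega_F>0\}$, with Lebesgue measure. Write $\langle f\rangle_T=T^{-1}\int_0^Tf\,dt$.

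**Theorem.** *Fix $k_c$, $k_f$, $\varepsilon>0$, θ, β and the $\nu_k$. Every initial state in $X$ gives a unique solution of (1), (5), (6) for all $t\ge0$. There is a constant $C$, independent of the initial state, such that the following hold for almost every initial state.*

*(a) $\limsup_{T\to\infty}\langle\Omega^2\rangle_T\le C$.*

*(b) For every $1\le K<k_f$,*

$$
\langle\Pi(K)\rangle_T=\varepsilon+O(T^{-1/2}),\qquad \langle\Pi_\Omega(K)\rangle_T=\varepsilon+O(T^{-1/2}). \tag{7}
$$

*(c) The time-averaged distributions of the solution are tight in $X$. Each of their limits is an invariant probability measure under which $\Pi(K)$ has mean ε for all $1\le K<k_f$.*

The enstrophy flux in (7) is that of energy ε absorbed at unit wave number. It is at most a fraction $k_f^{-2}$ of the enstrophy injected in $F$. The condition of zero enstrophy flux, used in S96 to calibrate the coefficients, is thus recovered as $k_f\to\infty$.

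If $B$ is deleted from the equations, $E$ grows linearly in time. The theorem therefore rests on a property of the nonlinear term that goes beyond conservation.

## 4. Proof of the flux law

In this section $c$ and $C$ denote positive constants that depend on the parameters but not on the initial state. The basic quantity is

$$
Z=\Omega-E=\sum_{|k|>1}(|k|^2-1)E_k .
$$

It is a positive definite quadratic form in ξ. By (6), $Z\le\Omega\le CZ$. The nonlinear term conserves $Z$, and the drag does not change it because the gravest shell has weight zero.

Split the vector field on $X$ as $Y+L+N$, where:

- $Y$ is the nonlinear part, $\dot\xi_k=B_k$ and $\dot\varphi_e=\mathrm{Im}(B_e/\zeta_e)$;
- $L$ contains the β-terms and the viscosity on $D$, and is linear in its ξ-components and constant in its φ-components;
- $N$ is the negative viscosity, $N_k=P|k|^2\zeta_k/(2\Omega_F)$ for $k\in F$.

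The field $Y$ is smooth for $\xi\ne0$. Under a rescaling of ξ, its ξ-components are homogeneous of degree two and its φ-components of degree one. Also $|N|\le CP/\sqrt{\Omega_F}$.

### 4.1. Budgets and global existence

By (3) and (5),

$$
\dot Z\le\left(\frac{k_c^2}{9}-1\right)(\varepsilon+\varepsilon_D)-\left(\frac{k_c^2}{4}-1\right)\varepsilon_D
\le\frac{k_c^2}{36}(4\varepsilon-5\varepsilon_D). \tag{8}
$$

With $b=k_c^2\varepsilon/9$, this gives $\dot Z\le b$. Since $|B_k|\le CZ$,

$$
\dot\Omega_F\ge\varepsilon-CZ\sqrt{\Omega_F}.
$$

On a finite interval on which $Z\le Z_*$, it follows that $\Omega_F\ge\min\{\Omega_F(0),\,\varepsilon^2/(CZ_*)^2\}$. The solution stays in a compact subset of $X$ on every finite interval, so it is global.

Averaging (8) and using $Z\ge0$ gives, for every solution,

$$
\limsup_{T\to\infty}\langle\varepsilon_D\rangle_T\le\tfrac45\varepsilon,\qquad
\limsup_{T\to\infty}\langle P\rangle_T\le\tfrac95\varepsilon . \tag{9}
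$$

### 4.2. The nonlinear term always reaches the dissipation band

Call a pair $\{p,q\}$ *active* if $p\times q\ne0$ and $|p|\ne|q|$, so that its coefficient in (2) is nonzero. The following fact is due to Elgindi, Hu and Šverák (2017). A proof is included in the Appendix.

**Lemma 1.** *Let $S=-S$ be a finite subset of $\mathbb Z^2\setminus\{0\}$ that lies neither on a line through the origin nor on a circle centered there. Then some $m\notin S\cup\{0\}$ is the sum of exactly one active pair in $S$.*

Constraint (6) ensures that the resolved field always satisfies this hypothesis. The next lemma turns that into an inequality. The method is that of time-averaged coercivity (Bedrossian and Liss, 2024).

**Lemma 2.** *There is a function $V(\xi,\varphi)$, smooth for $\xi\ne0$ and homogeneous of degree one in ξ, such that*

$$
Y\cdot\nabla V\ge cZ-\varepsilon_D . \tag{10}
$$

*Proof.* The field $Y$ conserves $Z$, so it generates a smooth flow $\Phi_s$ on the compact manifold $M=\{Z=1\}$. We first show that

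$$
g(x)=\int_0^1\varepsilon_D(\Phi_sx)\,ds>0\qquad\text{for every }x\in M .
$$

Suppose $g(x)=0$. Then the Fourier support $S(s)$ of $\Phi_sx$ lies in $|k|\le k_c/2$ for $0\le s\le1$. Choose $s_0\in(0,1)$ at which $S(s)$ has the most elements. By continuity, $S(s)$ equals $S=S(s_0)$ for $s$ near $s_0$.

By (6), $S$ contains $\pm(1,0)$ and $\pm(0,1)$. Since $Z=1$, it also contains a point with $|k|>1$. Lemma 1 therefore supplies $m\notin S$ with $B_m\ne0$ at $s_0$.

This $m$ is resolved, since $|m|\le 2\cdot k_c/2$. It is not a gravest mode, since those lie in $S$. Hence $d\xi_m/ds=B_m\ne0$ at $s_0$. But $\xi_m$ vanishes near $s_0$, a contradiction.

By compactness, $g\ge c$ on $M$. Define there

$$
V(x)=\int_0^1(1-s)\,\varepsilon_D(\Phi_sx)\,ds .
$$

Integration by parts gives $Y\cdot\nabla V=g-\varepsilon_D\ge c-\varepsilon_D$ on $M$. Extend $V$ homogeneously with degree one. Both sides of (10) then have degree two, so the inequality holds for all $\xi\ne0$. ∎

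Homogeneity gives $|\nabla_\xi V|\le C$ and $|V|+|\nabla_\varphi V|\le C\sqrt Z$. Along solutions of the full scheme, therefore,

$$
\dot V\ge cZ-\varepsilon_D-C\sqrt Z-\frac{CP}{\sqrt{\Omega_F}} . \tag{11}
$$

### 4.3. Control of the negative viscosity

The last term of (11) is singular when $F$ is nearly empty. In that situation the negative viscosity could balance the nonlinear term and block the transfer to $D$. However, it also expands phase volume rapidly there, and almost no trajectory can sustain such expansion. The argument is the one behind the positivity of entropy production (Ruelle, 1996).

**Lemma 3.** *For almost every initial state and all sufficiently large integers $n$,*

$$
\langle P/\Omega_F\rangle_n\le C\left(1+\langle Z\rangle_n^{1/2}\right). \tag{12}
$$

*Proof.* The power $P$ does not depend on the modes in $F$. Each pair $\pm k$ contributes two real coordinates, so

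$$
\mathrm{div}\,N=\frac{P}{2\Omega_F}\left(\sum_{k\in F}|k|^2-\frac{2}{\Omega_F}\sum_{k\in F}|k|^2\Omega_k\right).
$$

Let $\Lambda$ be the largest value of $|k|^2$ in $F$. That shell contains at least four wave vectors, so the bracket is at least $4\Lambda-2\Lambda\ge2$. Hence $\mathrm{div}\,N\ge P/\Omega_F$.

The divergence of $L$ is constant. That of $Y$ is homogeneous of degree one, so it is at least $-C\sqrt Z$. By Liouville's formula, the Jacobian $J_n$ of the time-$n$ map satisfies

$$
\frac1n\log J_n\ge\langle P/\Omega_F\rangle_n-C-C\langle\sqrt Z\rangle_n . \tag{13}
$$

This map is injective, and it sends $X_R=X\cap\{Z\le R\}$ into $X_{R+bn}$. Consequently

$$
\int_{X_R}J_n\le\mathrm{vol}\,X_{R+bn}\le C(R+bn)^{d/2}.
$$

The subset of $X_R$ on which $J_n>e^n$ has measure at most $C(R+bn)^{d/2}e^{-n}$, which is summable in $n$. By the Borel–Cantelli lemma, almost every point of $X_R$ has $\log J_n\le n$ for all large $n$. Let $R$ run through the integers, and use (13) with $\langle\sqrt Z\rangle_n\le\langle Z\rangle_n^{1/2}$. ∎

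### 4.4. Bound on the enstrophy

Fix an initial state for which Lemma 3 holds, and put $z=\langle Z\rangle_n$. Average (11) over $[0,n]$. The boundary term tends to zero, because $|V|\le C\sqrt{Z(0)+bn}$. By (9), (12) and the Cauchy–Schwarz inequality, for large $n$,

$$
cz\le C+Cz^{1/2}+C\langle P\rangle_n^{1/2}\langle P/\Omega_F\rangle_n^{1/2}\le C\left(1+z^{1/2}\right).
$$

Thus $z\le C$, and (12) then bounds $\langle P/\Omega_F\rangle_n$. The integrands are nonnegative, so for all large real $T$,

$$
\langle Z\rangle_T\le C,\qquad\langle P/\Omega_F\rangle_T\le C . \tag{14}
$$

For large $T$ we also have $Z(T)\le2bT$. Since $\dot Z\le b$, the function $Z$ is at least $Z(T)/2$ on the interval of length $Z(T)/(2b)$ that ends at $T$. Hence $Z(T)^2/(4b)\le T\langle Z\rangle_T$, which gives

$$
Z(T)=O(\sqrt T). \tag{15}
$$

To prove (a), put $y=\langle Z^2\rangle_T$. Multiplying (8) by $Z^2$ and averaging shows that $\langle Z^2P\rangle_T\le C(1+y)$ for large $T$. Since $Y$ conserves $Z$, the argument that gave (11) also gives

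$$
\frac{d}{dt}(ZV)\ge cZ^2-Z\varepsilon_D-CZ^{3/2}-\frac{CZP}{\sqrt{\Omega_F}} .
$$

By (15), the boundary term in its average is $O(T^{-1/4})$. Using $\varepsilon_D\le P$, (9) and (14),

$$
cy\le C+Cy^{3/4}+C\langle Z^2P\rangle_T^{1/2}\left(\langle P\rangle_T^{1/2}+\langle P/\Omega_F\rangle_T^{1/2}\right)\le C\left(1+y^{3/4}\right).
$$

Thus $y\le C$, which proves (a).

### 4.5. Fluxes and the steady state

For $1\le K<k_f$, equations (3) and (5) give the exact balances

$$
\frac d{dt}\sum_{|k|>K}E_k=\varepsilon-\Pi(K),\qquad
\frac d{dt}\sum_{1<|k|\le K}\Omega_k=\Pi_\Omega(K)-\Pi(1).
$$

Both sums are at most $CZ$. Averaging and applying (15) proves (b).

The sets $\{Z\le R,\ \Omega_F\ge1/R\}$ are compact in $X$, and $P\ge\varepsilon$. Hence (14) implies tightness. The Krylov–Bogoliubov argument shows that every limit measure is invariant. Finally, $|\Pi(K)|\le CZ^{3/2}$ is uniformly integrable by (a), so (7) passes to the limit. This proves (c) and completes the proof of the theorem. ∎

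## 5. The third-order law

Let $u$ be the resolved velocity and $\delta u=u(x+r)-u(x)$. Denote by $S_3(\ell)$ the average of $|\delta u|^2\,\delta u\cdot r/|r|$ over $x$ and over the circle $|r|=\ell$. The inverse cascade is predicted to obey $S_3=2\varepsilon\ell$ (Bernard, 1999; Lindborg, 1999).

**Corollary.** *For almost every initial state and every $\ell>0$,*

$$
\limsup_{T\to\infty}\left|\frac{\langle S_3(\ell)\rangle_T}{2\varepsilon\ell}-1\right|\le\frac{\ell^2}{8}+\frac{6}{(k_f\ell)^{3/2}} . \tag{16}
$$

*Proof.* For any smooth periodic divergence-free field, the Kármán–Howarth–Monin identity (Frisch, 1995) reads

$$
\nabla_r\cdot\overline{|\delta u|^2\delta u}=4\sum_kT_ke^{ik\cdot r},
$$

where the bar is the average over $x$. Truncation does not alter it, since unresolved modes have zero amplitude and hence zero transfer. Integration over the disk $|r|\le\ell$ gives

$$
S_3(\ell)=4\sum_kT_k\,\frac{J_1(|k|\ell)}{|k|},
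$$

with $J_1$ the Bessel function.

By (7), the gravest shell contributes $4\varepsilon J_1(\ell)$ in the mean. For $|k|>1$, the mean of $\dot E_k$ tends to zero by (15). Modes on which the viscosity vanishes therefore contribute nothing. For the others, (9) gives

$$
\limsup_{T\to\infty}\sum_{k\in F\cup D}|\langle T_k\rangle_T|\le\limsup_{T\to\infty}\langle P+\varepsilon_D\rangle_T\le\tfrac{13}{5}\varepsilon .
$$

Since $|J_1(s)|\le s^{-1/2}$, they contribute at most $\frac{52}{5}\varepsilon k_f^{-3/2}\ell^{-1/2}$. The inequality $|2J_1(\ell)/\ell-1|\le\ell^2/8$ completes the proof. ∎

The right side of (16) does not involve $k_c$, θ, β, the $\nu_k$, or the constants of section 4. It is small throughout $k_f^{-1}\ll\ell\ll1$. In that range the mean of $|\delta u|^3$ is accordingly at least $(2-o(1))\varepsilon\ell$, which is one side of Kolmogorov scaling.

## 6. Discussion and conclusions

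S96 found numerically that a flow-dependent negative viscosity with a large scale drag can maintain a nearly constant inverse flux. For the scheme (5)–(6) this conclusion is a theorem, and it is stronger in three respects. The input equals ε for every flow, with no calibration against an assumed spectrum. The flux is exact and persists for all time, from almost every initial state. It is also carried entirely by the resolved nonlinear term, since no model term acts in the inertial range. The result holds at every admissible resolution, and on the β-plane as well.

The proof is unchanged if a fixed nonnegative linear drag is added on $1<|k|\le k_0<k_f$. Such a drag belongs to $L$ and can only lower $Z$, so the energy flux is still exactly ε for $k_0\le K<k_f$.

The result has definite limits. The constant in (a) comes from compactness, so it is not explicit and may grow with resolution. In particular, the $k^{-5/3}$ spectrum and the value of the Kolmogorov constant are not established, and neither is locality of the transfer. The drag removes energy at the mean rate ε, but $\gamma_e$ can be negative at times. This is how it keeps the flow away from single-shell and parallel states, and the proof does not cover a fixed linear drag used alone. Finally, (5) omits the large scale plateau of Kraichnan's viscosity, and its accuracy against direct simulation has not been tested.

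## 7. Appendix: proof of Lemma 1

The argument follows section 5 of Elgindi, Hu and Šverák (2017). The convex hull of $S$ is a polygon with the origin in its interior.

Take an edge, and let $p_0,\dots,p_n$ be the points of $S$ on it, in order. Let $h$ be the linear function equal to 1 on this edge, so that $h\le1$ on $S$. The point $p_0+p_1$ has $h=2$. It lies outside $S$ and is the sum of no other pair in $S$. Since $p_0\times p_1\ne0$, the lemma follows unless $|p_0|=|p_1|$. Likewise, it follows unless $|p_{n-1}|=|p_n|$.

If both equalities hold, the foot of the perpendicular from the origin bisects both $[p_0,p_1]$ and $[p_{n-1},p_n]$, so $n=1$. We may therefore assume that the only boundary points in $S$ are the vertices, and that all vertices have equal length.

Since $S$ is not on a circle, it has interior points. Let $\rho\in(0,1)$ be the smallest factor for which the polygon, scaled by ρ, contains them all. Some interior point $q\in S$ then lies on a scaled edge $\rho[p_0,p_1]$. It is not parallel to both endpoints, so we may suppose that $p_0\times q\ne0$. The pair $\{p_0,q\}$ is active. Its sum $m$ has $h(m)=1+\rho$, where $h$ belongs to this edge, so $m\notin S\cup\{0\}$.

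Any active pair with sum $m$ contains an interior point $q'$, because two vertices are never active. As $h(q')\le\rho$, we must have $q'\in\rho[p_0,p_1]$, with partner $p_0$ or $p_1$. The partner $p_1$ would give $q-q'=p_1-p_0$, which is impossible because $\rho<1$. Hence the pair is $\{p_0,q\}$. ∎
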